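# A sharp threshold for the decrease of the "cosmological constant" in an inhomogeneous super-early Universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Poincaré–Weyl gauge theory of gravity is studied for inhomogeneous, anisotropic cosmologies with Gowdy symmetry, with no approximation in the field equations. The Dirac scalar field is a ghost, so the known cosmic no-hair theorems do not apply. It is proved that if the initial derivatives of this field lie below a threshold curve, then the Universe is future complete and inflates, and the effective cosmological constant tends exponentially to a positive limit. The gravitational waves may be arbitrarily strong, and the threshold is optimal. Pointwise bounds on the limit are obtained, which give a decrease by 120 orders of magnitude for inhomogeneous data.

## 1. Introduction

Before particles acquire mass, the Universe is expected to be nearly scale invariant. The Poincaré–Weyl gauge theory [2] builds this symmetry into the geometry. It contains the Dirac scalar field $\beta$ and an effective cosmological constant $\Lambda_{\rm eff}=\Lambda_0\beta^2$. Babourova and Frolov [1] (see also [3]) found that $\Lambda_{\rm eff}$ falls to a nonzero limit while the scale factor inflates. They assumed a flat Friedmann–Robertson–Walker (FRW) metric, dropped terms containing a small coupling $k^2>0$, and integrated numerically.

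Inflation is meant to explain homogeneity, so the mechanism should work without assuming it. Convergence to de Sitter space from large data is known for homogeneous models [4], plane-symmetric stiff fluids [5], and Gowdy space-times with Vlasov matter [6] or an ordinary scalar field [7]. All these proofs use positivity of energy. For $k^2>0$ the Dirac field violates even the null energy condition. The no-hair results for such fields that we know of concern homogeneous models, and are either perturbative [8] or conditional on the whole future evolution [9].

Here the exact equations are treated for Gowdy data of large amplitude. We prove relaxation under a condition on the initial data alone (Theorem 1), bound the decrease at every point (Theorem 2), and show that the condition cannot be weakened (Theorem 3).

## 2. Lagrangian density and field equations

The Lagrangian of [1] is $\beta^2$ times a sum of three parts: the scalar curvature of the Cartan–Weyl connection, the term $-2\Lambda_0\beta^2$, and a quadratic form in the torsion, the Weyl 1-form and $d\ln\beta$. Split the connection into its Levi-Civita part and a distortion, and integrate by parts. The distortion then enters algebraically. As in [1], its field equation makes it linear in $d\ln\beta$; this is the only solution when that equation is nondegenerate. By Lorentz invariance, substitution leaves a single kinetic term. In signature $(-+++)$,

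$$L\propto\sqrt{-g}\,\big[\beta^2R+2(k^2+3)g^{\mu\nu}\partial_\mu\beta\,\partial_\nu\beta-2\Lambda_0\beta^4\big]. \tag{1}$$

Put $\tilde g=\beta^2g$ and $\psi=k\ln\beta$. The field equations become

$$\tilde R_{\mu\nu}=\Lambda_0\tilde g_{\mu\nu}-2\,\partial_\mu\psi\,\partial_\nu\psi,\qquad \tilde\Box\psi=0. \tag{2}$$

For a flat FRW metric $g$, with $H=a_t/a$ and $U=\beta_t/\beta$, they give

$$3(H+U)^2+k^2U^2=\Lambda_0\beta^2,\qquad U_t+3HU+2U^2=0.$$

These are equations (7) and (11) of [1], so $k$ is the constant of that paper, where $k\lesssim10^{-10}$ is estimated. The exact FRW solution of (2), $\tilde a^3\propto\cosh(\sqrt{3\Lambda_0}\,\tilde t)$, is known [10]. Everything below concerns the system (2) with arbitrary $k>0$ and $\Lambda_0>0$.

## 3. Cosmological model

### 3.1. The Gowdy equations

We take

$$\tilde g=\frac{A}{\Lambda_0}\big(-d\tau^2+\rho^2dx^2\big)+e^{2\tau}\big[e^{2P}(dy+W\,dz)^2+e^{-2P}dz^2\big], \tag{3}$$

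where $A>0$, $\rho>0$, $P$, $W$ and $\psi$ depend on $(\tau,x)$. The time $\tau$ counts e-folds of the symmetry orbits, and $P,W$ are the two polarizations of the gravitational waves. De Sitter space has $A=3$. Let us write

$$X=\rho^{-1}\partial_x,\qquad D_\pm=\partial_\tau\pm X,\qquad u_\pm=D_\pm\psi,$$

$$V_\pm=D_\pm P+\tfrac i2e^{2P}D_\pm W,\qquad F_\pm=|V_\pm|^2-u_\pm^2.$$

Then (2) is equivalent to

$$\partial_\tau\ln\rho=A-2,\qquad \partial_\tau\ln A=3-A+\tfrac12(F_++F_-), \tag{4}$$

$$X\ln A=\tfrac12(F_+-F_-), \tag{5}$$

$$D_\mp u_\pm=(1-A)u_\pm-u_\mp, \tag{6}$$

$$D_\mp V_\pm=(1-A)V_\pm-V_\mp-2i\,({\rm Im}\,V_\mp)V_\pm. \tag{7}$$

To derive these, let $r=e^\tau$ and let $\nabla$ be the connection of the $(\tau,x)$ metric. The trace of (2) along the orbits is $\nabla^2r^2=-2\Lambda_0r^2$, which is the first equation (4). The null components are $(\nabla\nabla r)(D_\pm,D_\pm)=-rF_\pm$. Since $\nabla_{D_\pm}D_\pm=(D_\pm\ln A+A-2)D_\pm$, they give $D_\pm\ln A=3-A+F_\pm$.

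The wave equation is $\mathcal L\psi=0$, where $\mathcal L=\partial_\tau^2+A\partial_\tau-X^2$. The commutator $[\partial_\tau,X]=(2-A)X$ gives, for any function $\chi$,

$$D_\mp D_\pm\chi=(1-A)D_\pm\chi-D_\mp\chi+\mathcal L\chi, \tag{8}$$

and hence (6). The trace-free part of (2) along the orbits is the corresponding wave map equation (7). The remaining component follows from the Bianchi identity, because $dr\ne0$. These are the twist-free equations of [7], with $t=e^{2\tau}$ and the sign of the scalar kinetic terms reversed.

The difference $\mathcal C$ of the two sides of (5) obeys $\partial_\tau\mathcal C=2(1-A)\mathcal C$, so (5) only constrains the data. Equations (6) and (7) also contain the integrability conditions that recover $\psi,P,W$ from $u_\pm,V_\pm$.

Data are given at $\tau=0$ for $x\in\mathbb R$. They satisfy (5), and $\ln A,\ln\rho,P,u_\pm,V_\pm$ are bounded with all their derivatives. This includes all smooth data of the form (3) on a three-torus. At $\tau=0$ we set

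$$\alpha_0=\inf A,\qquad b_0=\sup A,\qquad \mu_0=\sup|u_\pm|,\qquad v_0=\sup|V_\pm|. \tag{9}$$

### 3.2. Reduction to a planar system

The ghost lowers $A$ in (4), and a lower $A$ weakens the damping in (6). This feedback is absent for ordinary matter. It is controlled by the system

$$\alpha'=\alpha(3-\alpha-\mu^2),\qquad \mu'=(2-\alpha)\mu, \tag{10}$$

started at $(\alpha_0,\mu_0)$. Put $\omega(\tau)=\exp\int_0^\tau(2-\alpha)$, so that $\mu=\mu_0\omega$.

**Lemma 1.** *For all data the solution exists for all $\tau\ge0$, and*

$$A\ge\alpha,\qquad |u_\pm|\le\mu_0\omega,\qquad |V_\pm|\le v_0\omega, \tag{11}$$

$$A(\tau,x)\le\max\Big\{b_0,\;3+v_0^2\sup_{[0,\tau]}\omega^2\Big\}. \tag{12}$$

*Proof.* Equations (4), (6), (7) form a diagonal hyperbolic system in one space dimension. Such a system has a unique smooth solution for a time that depends only on the $C^1$ norm of the data [11].

Let $M(\tau)=\sup_{x,\pm}|u_\pm|$. Suppose that $A\ge\alpha$ on $[0,T]$. We integrate (6) along light rays, as in [5–7, 12], with the factor $J=\exp\int_0^\tau(\alpha-1)$. This gives $JM\le\mu_0+\int_0^\tau JM$, so $M\le\mu_0\omega$ by Gronwall's lemma. The last term of (7) does not change $|V_\pm|$, so likewise $|V_\pm|\le v_0\omega$.

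Conversely, suppose that $M\le\mu$ on $[0,T]$. Then (4) gives $A_\tau\ge A(3-A-\mu^2)$, and hence $A\ge\alpha$.

Now start (10) at $(\alpha_0,\mu_0+\varepsilon)$ instead. As long as $M\le\mu$, the two implications give $M\le\mu_0\mu/(\mu_0+\varepsilon)<\mu$. By continuity this holds throughout the interval of existence, and $\varepsilon\to0$ gives (11). The bound (12) follows from $A_\tau\le A(3+v_0^2\omega^2-A)$.

Thus $\ln A,\ln\rho,u_\pm,V_\pm$ are bounded on finite intervals. Then (5) bounds $A_x$, and (4) bounds $\rho_x$. The $x$-derivatives of $u_\pm,V_\pm$ obey linear equations along the rays with bounded coefficients. So the $C^1$ norm stays finite and the solution is global. ∎

The system (10) has a sink at $(3,0)$ and a saddle at $(2,1)$. The stable curve of the saddle is the threshold.

**Lemma 2.** *There is a positive nondecreasing function $\mu_*(\alpha)$ on $\alpha>0$, with $\mu_*(2)=1$, such that:*

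- *if $\mu_0<\mu_*(\alpha_0)$, then $(\alpha,\mu)\to(3,0)$ and $\omega=O(e^{-\tau})$;*
- *if $\mu_0=\mu_*(\alpha_0)$, then $(\alpha,\mu)\to(2,1)$;*
- *if $\mu_0>\mu_*(\alpha_0)$, then $\mu\to\infty$, and $\alpha\to0$ faster than any exponential.*

*With $\gamma=(\sqrt5-1)/2$,*

$$1+\gamma(\alpha-2)\le\mu_*(\alpha)^2<\alpha. \tag{13}$$

*Proof.* In the quadrant $Q_1=\{\alpha>2,\ \mu<1\}$ the function $\mu$ does not increase, and $\alpha$ stays above the value of $\min\{\alpha,3-\mu^2\}>2$ at any earlier time. So $Q_1$ is forward invariant and $\mu$ decays exponentially. The quantity $\eta=1/\alpha-1/3$ obeys $\eta'=-(3-\mu^2)\eta+\mu^2/3$, so it also decays exponentially. Hence $\alpha-3$ is integrable and $\omega=O(e^{-\tau})$.

In $Q_2=\{\alpha<2,\ \mu>1\}$ the function $\mu$ increases, and $\alpha$ stays below the value of $\max\{\alpha,3-\mu^2\}<2$ at any earlier time. So $\mu\to\infty$ and $(\ln\alpha)'\to-\infty$.

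Boundary points of $Q_1$ and $Q_2$, other than the saddle, flow into them. In the other two quadrants both variables are monotone. An orbit that never enters $Q_1\cup Q_2$ therefore tends to the saddle.

Direct differentiation gives

$$(\mu^2-\alpha)'=(4-\alpha)(\mu^2-\alpha)+\alpha.$$

So the inequality $\mu^2\ge\alpha$ persists. It excludes both equilibria as limits and thus forces entry into $Q_2$. Orbits with $\mu=0$ enter $Q_1$.

Each right-hand side of (10) is nonincreasing in the other variable. By Kamke's comparison theorem [13], the order $\alpha_1\ge\alpha_2$, $\mu_1\le\mu_2$ between two orbits is preserved. For fixed $\alpha_0$, the values of $\mu_0$ leading to $Q_1$ and to $Q_2$ therefore form intervals $[0,m_1)$ and $(m_2,\infty)$. Two ordered orbits with $0<\mu_1<\mu_2$ cannot both tend to the saddle, because $(\ln(\mu_2/\mu_1))'=\alpha_1-\alpha_2\ge0$. Hence $m_1=m_2=:\mu_*(\alpha_0)$. The same order shows that $\mu_*$ is nondecreasing.

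Finally, let $Z=1+\gamma(\alpha-2)-\mu^2$. Since $\gamma^2+\gamma=1$,

$$Z'=(\gamma\alpha-2\alpha+4)Z+(2\gamma-1)(\alpha-2)^2.$$

A positive $Z$ stays positive, which excludes $Q_2$. Near the saddle a positive $Z$ increases, which excludes convergence to the saddle, where $Z=0$. This proves (13). ∎

### 3.3. Relaxation below the threshold

**Theorem 1.** *Let $\mu_0<\mu_*(\alpha_0)$. For example, it suffices that $\mu_0^2<1+\gamma(\alpha_0-2)$. Let $v_0$ and $b_0$ be arbitrary.*

*(a) There is a constant $C$, depending only on the four numbers (9), such that*

$$|A-3|\le Ce^{-2\tau}. \tag{14}$$

*(b) The functions $\ln\beta$, $P$, $W$ and $\ln\rho-\tau$ converge to smooth limits. The errors are $O(e^{-2\tau})$, uniformly in $x$ and with all $x$-derivatives. In particular,*

$$\Lambda_{\rm eff}=\Lambda_\infty(x)\big(1+O(e^{-2\tau})\big),\qquad 0<\Lambda_\infty(x)<\infty.$$

*(c) Both $g$ and $\tilde g$ are future causally geodesically complete. Every observer tends to a position $x_\infty$, and in the observer's causal past $g$ approaches de Sitter space with cosmological constant $\Lambda_\infty(x_\infty)$.*

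*Proof.* (a) By the lemmas, $A$ is bounded and $\bar F=\frac12(F_++F_-)=O(e^{-2\tau})$. By (4), the quantity $\eta=1/A-1/3$ obeys $\eta_\tau=-(3+\bar F)\eta-\bar F/3$. Integration gives $\eta=O(e^{-2\tau})$, and hence (14).

(b) Put $\hat u_\pm=e^\tau u_\pm$, $\hat V_\pm=e^\tau V_\pm$ and $\hat\rho=e^{-\tau}\rho$. The functions $\hat u_\pm,\hat V_\pm,\ln\hat\rho$ are bounded. Suppose that their $x$-derivatives of order less than $n$ are bounded.

Then (5) gives $\partial_x^jA=O(e^{-\tau})$ for $1\le j\le n$, and (4) shows that $\partial_x^n\ln\hat\rho$ is bounded. Differentiating (6) and (7), we find that $Y_\pm=\partial_x^n(\hat u_\pm,\hat V_\pm)$ obeys

$$D_\mp Y_\pm=-Y_\pm-Y_\mp+O(e^{-\tau})\big(1+|Y_+|+|Y_-|\big).$$

For $Y=\sup_{x,\pm}|Y_\pm|$, integration along the rays gives

$$e^\tau Y(\tau)\le Y(0)+\int_0^\tau\big[e^\sigma Y+C_n(1+Y)\big]d\sigma .$$

By Gronwall's lemma $Y$ is bounded. By induction, all $x$-derivatives of $\hat u_\pm,\hat V_\pm,\ln\hat\rho$ are bounded.

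Now add the two equations (6), and the two equations (7). Each of the sums $p=u_++u_-$ and $p=V_++V_-$ satisfies $p_\tau+3p=O(e^{-2\tau})$ with all $x$-derivatives, so $p=O(e^{-2\tau})$. It follows that $F_+-F_-=O(e^{-3\tau})$, and (5) improves the earlier bound to $\partial_x^jA=O(e^{-2\tau})$. Integration in $\tau$ proves (b).

(c) By (a) and (b), locally uniformly in $x$,

$$g=-\frac{3+O(e^{-2\tau})}{\Lambda_\infty(x)}\,d\tau^2+e^{2\tau}\big(h_\infty(x)+O(e^{-2\tau})\big), \tag{15}$$

where $h_\infty$ is a Riemannian metric. The error bounds also hold for first derivatives. The coordinate speed of light is $O(e^{-\tau})$. So every causal curve converges in space, and its past at time $\tau$ lies within coordinate distance $O(e^{-\tau})$ of the limit point. There $\Lambda_\infty$ and $h_\infty$ are constant up to $O(e^{-\tau})$, and (15) tends to the de Sitter metric in flat slicing.

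For completeness we argue as in [14]. Let $N$ be the lapse, $K$ the second fundamental form, and $\lambda$ the affine parameter of a causal geodesic. Its energy $\epsilon=N\,d\tau/d\lambda$ and spatial momentum $w$, with $|w|\le\epsilon$, satisfy

$$d\epsilon/d\lambda=-K(w,w)-\epsilon\,w(\ln N).$$

By (15), $K$ is positive definite at late times, and the spatial gradient of $N$ has norm $O(e^{-\tau})$. Hence $d\ln\epsilon/d\tau\le O(e^{-\tau})$, so $\epsilon$ is bounded and $\int N\,d\tau/\epsilon$ diverges. The same argument applies to $\tilde g$. ∎

### 3.4. The size of the decrease

**Theorem 2.** *Suppose that at $\tau=0$*

$$\alpha_0\ge2,\qquad 0<\beta_1\le\beta\le\beta_2,\qquad 0\le\nu_1\le-D_\pm\ln\beta\le\nu_2<1/k.$$

*Put $A_1=\min\{\alpha_0,\,3-k^2\nu_2^2\}$ and $A_2=\max\{b_0,\,3+v_0^2\}$. Then Theorem 1 applies, and for all $\tau\ge0$ and all $x$*

$$\ln\beta_1-\frac{\nu_2}{A_1}\big(1-e^{-A_1\tau}\big)\le\ln\beta\le\ln\beta_2-\frac{\nu_1}{A_2}\big(1-e^{-A_2\tau}\big). \tag{16}$$

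*In particular,*

$$\Lambda_0\beta_1^2\,e^{-2\nu_2/A_1}\le\Lambda_\infty(x)\le\Lambda_0\beta_2^2\,e^{-2\nu_1/A_2}. \tag{17}$$

*Proof.* We have $\mu_0\le k\nu_2<1\le\mu_*(\alpha_0)$, and the orbit of (10) lies in $Q_1$ for $\tau>0$. Hence $\omega\le1$, and Lemma 1 gives $2\le A_1\le A\le A_2$.

We use a hyperbolic maximum principle of the type described in [15]. For any $\chi$ put $w_\pm=\chi+D_\pm\chi$. By (8),

$$\chi_\tau+\chi=\tfrac12(w_++w_-),\qquad D_\mp w_\pm+(A-1)w_\pm=(A-1)\chi+\mathcal L\chi .$$

Suppose that $\mathcal L\chi\ge0$, that $\chi$ and $w_\pm$ are bounded on finite time intervals, and that they are nonnegative at $\tau=0$. Let $n(\tau)$ be the supremum of their negative parts. Since $A\ge1$, integration along the characteristics gives $n(\tau)\le{\rm const}\int_0^\tau n$. So $n=0$, and $\chi\ge0$.

First take $\chi$ to be the right side of (16) minus $\ln\beta$. Then $\mathcal L\chi=\nu_1(A_2-A)e^{-A_2\tau}\ge0$. Next take $\chi$ to be $\ln\beta$ minus the left side of (16). Then $\mathcal L\chi=\nu_2(A-A_1)e^{-A_1\tau}\ge0$. In both cases $\chi\ge0$ and $D_\pm\chi\ge0$ initially, which proves (16). ∎

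For flat FRW data $V_\pm=0$, $\nu_1=\nu_2=\nu$ and $A=3+k^2\nu^2$. Then $A_1=3-k^2\nu^2$ and $A_2=3+k^2\nu^2$. As $k\to0$, both bounds (16) become $\ln(\beta/\beta_\infty)=(\nu/3)e^{-3\tau}$. This is the approximate solution of [1], which now has a rigorous error bound.

For an inhomogeneous example, take $A=3$, $\rho=1$, constant $\beta$ and $P_\tau=W_\tau=0$ at $\tau=0$. The constraint (5) then holds for arbitrary periodic profiles $P(x)$, $W(x)$ and $\nu(x)=-\partial_\tau\ln\beta$. Suppose that

$$139\,(3+v_0^2)\le\nu(x)<1/k.$$

By (17), $\Lambda_{\rm eff}$ falls at every point by a factor of at least $e^{278}>10^{120}$, and its limit is positive. For $k\le10^{-10}$ this allows wave amplitudes up to $v_0=8\cdot10^3$. The scale factor $e^\tau/\beta$ of the orbits gains a factor of more than $10^{60}$ on top of $e^\tau$.

### 3.5. Optimality of the threshold

**Theorem 3.** *Let $\alpha_0>0$ and $\mu_0\ge\mu_*(\alpha_0)$.*

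*(a) There are data with these values for which the space-time does not approach de Sitter space. If $\mu_0>\mu_*(\alpha_0)$, both $g$ and $\tilde g$ are future incomplete.*

*(b) No estimate (14), with $C$ depending only on (9), holds for periodic data with these values.*

*(c) No bound on the amplitude of $\ln\beta$ can replace the bound on its derivatives. There are periodic data with $A=3$ for which $\ln\beta$ stays arbitrarily small for all time, while all future timelike curves have finite length and the curvature of $\tilde g$ diverges.*

*Proof.* (a) Take

$$P=W=0,\qquad \psi=\mu_0x,\qquad A=\alpha(\tau),\qquad \rho=1/\omega(\tau).$$

Then $u_\pm=\pm\mu$, and (4)–(7) reduce exactly to (10). On the threshold $A\to2$ and $\rho\to\mu_0$, so $\tilde g$ tends to the product $dS_3\times\mathbb R$.

Above the threshold, the sectional curvature $\Lambda_0/A$ of the planes tangent to the orbits diverges. Along a $D_+$ ray we have $\nabla_{D_+}D_+=(1-\mu^2)D_+$. The affine parameter of $\tilde g$ therefore obeys $d\lambda/d\tau\propto\exp\int(1-\mu^2)$, which is integrable. For $g$ this rate is multiplied by $\beta^{-2}$, which decreases along the ray. Both metrics are thus incomplete.

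(b) Keep the other data of (a), and replace $\psi$ by a periodic function with $|\psi_x|\le\mu_0$ that equals $\mu_0x$ on $[-R,R]$. By finite propagation speed, $A(\tau,0)=\alpha(\tau)$ as long as $\int_0^\tau\omega\le R$. Since $R$ is arbitrary and $\alpha\not\to3$, no such constant $C$ exists.

(c) For a period $\ell\le10^{-3}$ take the data

$$A=3,\qquad \rho=1,\qquad V_\pm=0,\qquad \psi_\tau=0,\qquad \psi=(5\ell/\pi)\sin(2\pi x/\ell).$$

Put $E=\psi_\tau^2+(X\psi)^2$ and $\langle f\rangle=\int_0^\ell f\rho\,dx$, and define

$$L=\langle1\rangle,\quad B=\langle A\rangle,\quad \mathcal E=\langle E\rangle,\quad I=\langle AE\rangle,\quad S=\langle\psi\psi_\tau\rangle.$$

Here $S$ is an energy correction of the kind used in [16]. Initially $L=\ell$, $B=3\ell$, $\mathcal E=50\ell$ and $S=0$. Equations (4) and (6) give $\mathcal E'=-I-2\langle u_+u_-\rangle$ and $S'=\langle u_+u_-\rangle-2S$. Hence

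$$L'=B-2L,\qquad B'=B-I,\qquad (\mathcal E+2S)'=-I-4S. \tag{18}$$

By uniqueness $\psi$ stays odd in $x$, so $|\psi|\le\sqrt{L\mathcal E}$ and $|S|\le L\mathcal E$. By (5), $\max_x A\le e^{\mathcal E}\min_x A$.

Assume on $[0,T]$ that $40\ell\le\mathcal E\le60\ell$ and $L\le2\ell e^{-2\tau}$. Then $I\ge e^{-0.06}B\mathcal E/L\ge18B$, and (18) gives successively

$$B\le3\ell e^{-17\tau},\qquad \ell\le e^{2\tau}L\le1.2\,\ell,\qquad \int_0^\tau I\le3.2\,\ell .$$

Since $|S|\le120\,\ell^2e^{-2\tau}$, it also gives

$$|\mathcal E-50\ell|\le3.2\,\ell+480\,\ell^2<4\ell.$$

These bounds strictly improve the assumptions, so they hold for all time. Therefore $|\psi|\le11\ell$ and $A\le e^{0.06}B/L\le4e^{-15\tau}$.

Every future timelike curve has $\tilde g$-length at most $\int_0^\infty2\Lambda_0^{-1/2}e^{-15\tau/2}d\tau<\infty$, and the curvature $\Lambda_0/A$ diverges. Since $|\ln\beta|\le11\ell/k$, the $g$-lengths are finite too. The period $\ell$ may be taken arbitrarily small. ∎

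## 4. Conclusion

The decrease of the effective cosmological constant found in [1, 3] requires neither homogeneity, nor isotropy, nor the neglect of $k^2$. It occurs for all Gowdy data with $\mu_0<\mu_*(\alpha_0)$, whatever the strength of the gravitational waves. For $k^2<0$ the scalar field has the ordinary sign and no threshold is needed, which is Radermacher's theorem [7]. The new points are the treatment of the ghost sign, the optimal threshold, and the pointwise bounds (17).

The threshold is optimal as a condition on $(\alpha_0,\mu_0)$ for data on the line. On the torus we have proved its optimality only for the uniform estimate (14). Individual data above it may still relax. For example, for any smooth periodic $f$,

$$A=3,\qquad \rho=e^\tau,\qquad W=0,\qquad P=\psi=f(x+e^{-\tau})-e^{-\tau}f'(x+e^{-\tau})$$

solves (4)–(7), because $\mathcal L\psi=0$ and $F_\pm=0$. Here the wave cancels the stress of the ghost; a homogeneous cancellation of this kind appears in [9]. Perturbations without symmetry, matter sources and curvature-squared terms have not been treated.

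The last example has $\Lambda_\infty=\Lambda_0e^{2f/k}$, so every smooth positive periodic function occurs as a limit. The dynamics thus produces a large decrease but does not select the observed value. Moreover, the gravitational coupling in (1) is $G\propto\beta^{-2}$, so $G\Lambda_{\rm eff}$ is constant. The mechanism therefore does not by itself solve the cosmological constant problem in its dimensionless form [17].
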